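\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Sc}{\mathcal{S}}

\begin{document}
\title{Fixed modes of distributed observers over jointly connected networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note determines when a jointly observable continuous-time linear time-invariant (LTI) plant admits linear distributed observers over jointly strongly connected directed networks. The observers may have any order, and their gains may depend on time and on the links that a node currently receives. From the plant and the graph of available links we compute a set of eigenvalues, called switching fixed modes. Let $\rho$ be their largest real part. If the network is connected over every window of length $T$, the best worst-case error exponent lies between $\rho-c_1/T$ and $\rho-c_2/T$, where $c_1,c_2>0$. Hence observers exist for all $T$ if and only if $\rho\le0$, and then Luenberger observers with constant gains suffice. The obstruction also occurs in undirected networks. We show that it can be removed in two ways: with random gains (almost surely) or with dynamic gains, every jointly observable plant can be estimated at any prescribed rate.
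\end{abstract}

\section{Introduction}
\IEEEPARstart{D}{istributed} observers allow each node of a sensor network to reconstruct the whole state of a plant from a partial measurement and the messages of its neighbors. On a fixed strongly connected graph, joint observability is all that is needed \cite{Park,Kim,WM,MS,Han}. In particular, Han, Trentelman, Wang and Shen \cite{Han} obtain any decay rate with local observers of the same order as the plant. When links fail and recover, however, the graph may be disconnected at every instant. Wang, Liu and Morse \cite{WLM} treated switching graphs that remain strongly connected and left the disconnected case as a problem. Koo, Lee and Shim \cite{Koo}, who also ask for a decentralized design, report in 2026 that it is still open.

Work on jointly connected networks falls into two groups. The first keeps a linear diffusive observer and restricts the plant or the network. The plant is neutrally stable and the graph undirected in \cite{Zhang,LH}. The switching is fast in \cite{WG}. In \cite{Xu}, the nodes use the current global topology, and each pair of nodes must at some instant be joined by a path. In \cite{Koo}, the system matrix commutes with the coupling matrices, and stability of one particular observer is reduced to the decay rate of its coupling dynamics. This covers polynomially unstable plants with that structure, and exponentially unstable ones if the graph is recurrently strongly connected. It is also noted there that high gain need not give a high rate. For the related consensus problem, \cite{WZF,CLH} allow instability up to a constant divided by the length of the connectivity window. These results do not tell whether such restrictions belong to the chosen designs or to the problem itself.

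The second group works in discrete time and transmits information about the quality of each estimate, such as its age \cite{AoI} or an information matrix \cite{BC,He}. An example in \cite{AoI} shows that two natural choices of consensus weights fail without it.

In this note we give a necessary and sufficient condition that covers every jointly observable plant, every strongly connected graph of available links, and linear observers of every order (Theorem~\ref{main}). The starting point is the idea of \cite{Han}, which builds on \cite{Kim}: decompose each local error by observability, treat the observable part by output injection, and leave the remainder to the coupling. We iterate this decomposition along the graph. High gain handles every part that the iteration removes. For what remains, we prove that no linear observer can do better than shift the exponent by $O(1/T)$. The reason is that its response to a certain disconnected network is an affine combination of its responses to jointly connected ones. We then give two observers that escape this bound. One exchanges only state estimates and uses random gains (Theorem~\ref{random}). The other makes the inverse Lyapunov gain of \cite{Han} dynamic, in the manner of \cite{BC}, and has a decentralized design (Theorem~\ref{dynamic}).

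\section{Preliminaries and Problem Formulation}
\subsection{Preliminaries}
\noindent\emph{Notation}: We write $\|\cdot\|$ for the Euclidean norm and the norms it induces, $\|\cdot\|_\infty$ for the maximum absolute row sum, $\otimes$ for the Kronecker product, and $\mathrm{col}$ for vertical stacking. The letter $c$ denotes a constant that may change from line to line.

The available links form a strongly connected digraph $\G=(\N,\mathcal E)$ without loops, with $\N=\{1,\dots,N\}$, $N\ge2$, and $m=|\mathcal E|$. The edge $(j,i)$ carries information from its tail $j$ to its head $i$. A \emph{network} is a measurable function $\mathcal A(t)=[a_{ij}(t)]$, $t\ge0$, with entries in $[0,1]$ and $a_{ij}=0$ for $(j,i)\notin\mathcal E$. Its $i$-th row is $a_i(t)$ and its Laplacian is $\mathcal L(t)=\mathrm{diag}\{\sum_ja_{ij}(t)\}-\mathcal A(t)$.

Let $T>0$ and $0<\delta\le1$. The edge $(j,i)$ is \emph{active} on $[t,t+T]$ if $\int_t^{t+T}a_{ij}\ge\delta T$. The class $\Sc(T,\delta)$ consists of the networks whose active edges form a strongly connected graph on $\N$ for every $t\ge0$. Up to scaling, every uniformly jointly strongly connected switching among finitely many graphs with a dwell time belongs to such a class. We do not assume a dwell time.

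We need two standard facts. For the first, compare \cite{Moreau}.

\begin{lemma}\label{spread}
Take a network in $\Sc(T,\delta)$, a gain $\gamma>0$ and a nonempty $R\subseteq\N$. Let $\phi$ be the transition matrix of $\dot\xi=-\gamma\mathcal L(t)\xi$, or of the same system with all edges into $R$ deleted. Then $\phi$ is row stochastic, and $\sum_{j\in R}\phi_{ij}(t,s)\ge\epsilon$ for all $i$ and all $t\ge s+(N-1)T$. Here $\epsilon\in(0,1)$ depends only on $N$, $\delta$ and $\gamma T$.
\end{lemma}
\begin{proof}
Entrywise, $NI-\mathcal L\ge\mathcal A\ge0$. The Peano--Baker series gives $\phi\ge0$ and $\phi(t+T,t)\ge e^{-\gamma NT}(I+\gamma\int_t^{t+T}\mathcal A)$. The rows of $\phi$ sum to one because those of $\mathcal L$ sum to zero. Put $\eta=e^{-\gamma NT}\min\{1,\gamma\delta T\}$ and let $\xi(s)$ be the indicator vector of $R$. The sets $\{i:\xi_i(s+kT)\ge\eta^k\}$ contain $R$ and increase with $k$. They increase strictly until they equal $\N$, since an active edge leaves every nonempty proper subset. Take $\epsilon=\eta^{N-1}$. Stochastic matrices preserve this lower bound at later times.
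\end{proof}

\begin{lemma}\label{cascade}
Let a bounded measurable matrix $F(t)$ leave the subspaces $\R^d=X_0\supseteq\dots\supseteq X_l=0$ invariant. Suppose the transition matrices induced on all $X_{k-1}/X_k$ have norm at most $ce^{\beta(t-s)+\epsilon t}$ for $t\ge s\ge0$, where $\epsilon\ge0$. Then that of $F$ has norm at most $c(1+t-s)^{l-1}e^{\beta(t-s)+l\epsilon t}$.
\end{lemma}
\begin{proof}
In a basis adapted to the chain, $F$ is block triangular. Apply the variation of constants formula $l-1$ times.
\end{proof}

\subsection{Problem formulation}
The plant is
\begin{equation}
\dot x=Ax,\qquad y_i=H_ix,\quad i\in\N,
\end{equation}
with $x\in\R^n$. Node $i$ measures $y_i$. Throughout, $(H,A)$ is observable, where $H=\mathrm{col}(H_1,\dots,H_N)$. Thus the unobservable subspaces $\U_i$ of the pairs $(H_i,A)$ satisfy $\bigcap_i\U_i=0$.

Our linear designs have the Luenberger form
\begin{equation}\label{luen}
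\dot{\hat x}_i=A\hat x_i+L_i(y_i-H_i\hat x_i)+\sum_ja_{ij}(t)M_{ij}(\hat x_j-\hat x_i).
\end{equation}
With $e_i=\hat x_i-x$ and $e=\mathrm{col}(e_1,\dots,e_N)$, the error system is
\begin{equation}\label{err}
\dot e_i=(A-L_iH_i)e_i+\sum_ja_{ij}(t)M_{ij}(e_j-e_i).
\end{equation}
Our lower bounds hold for a much larger class.

\begin{defin}\label{lin}
A \emph{linear distributed observer} is a system
\begin{equation}
\begin{bmatrix}\dot z_i\\ \hat x_i\end{bmatrix}
=\sum_{j:\ j=i\ \mathrm{or}\ a_{ij}(t)>0}F_{ij}\big(t,a_i(t)\big)\begin{bmatrix}z_j\\ y_j\end{bmatrix},\quad i\in\N,
\end{equation}
where the $z_i$ have arbitrary finite dimensions and the $F_{ij}$ are Borel functions, bounded on bounded sets. On a given network, it \emph{achieves omniscience} \cite{Park} if $e(t)\to0$ for all $x(0),z(0)$. It \emph{has exponent} $\beta$ if $e^{-\beta t}e(t)$ is bounded for all $x(0),z(0)$.
\end{defin}

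The $F_{ij}$ may be designed from $A$, $H$, $\G$, $T$ and $\delta$. The class allows state augmentation, exchange of measurements and synchronized clocks. It contains (\ref{luen}) and the observers of \cite{WLM,LH,Koo}. Let $\beta^*(T,\delta)$ be the infimum of those $\beta$ for which one linear distributed observer has exponent $\beta$ on every network in $\Sc(T,\delta)$. We will describe $\beta^*$ in terms of the following objects.

Delete node $i$ from $\G$, and let $K$ be a strongly connected component of the remaining graph with no outgoing edge in that graph. The set $J=\{j\in K:(j,i)\in\mathcal E\}$ is called a \emph{gate} of $i$. The edges of $\G$ that leave $K$ are exactly those from $J$ to $i$. Hence the gates of $i$ are nonempty and disjoint, and there are at most $m$ pairs $(i,J)$.

\begin{defin}
Let $(\W_1,\dots,\W_N)$ be the largest family of subspaces $\W_i\subseteq\U_i$ with
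\begin{equation}\label{hidden}
\W_i=\sum_{j\in J}(\W_i\cap\W_j)\quad\text{for every node $i$ and every gate $J$ of $i$.}
\end{equation}
The eigenvalues of the restrictions $A|\W_i$ are the \emph{switching fixed modes}. Their largest real part is $\rho$, with $\rho=-\infty$ if there are none.
\end{defin}

The name follows the fixed modes of decentralized control \cite{WD}. To see that the definition makes sense, start from $\W_i^0=\U_i$. At step $\nu=1,2,\dots$, choose a node $i_\nu$ and a gate $J_\nu$ at which the current family violates (\ref{hidden}), and set
\begin{equation}\label{iter}
\W_{i_\nu}^{\nu}=\sum_{j\in J_\nu}\big(\W_{i_\nu}^{\nu-1}\cap\W_j^{\nu-1}\big),\qquad \W_i^\nu=\W_i^{\nu-1}\quad(i\ne i_\nu).
\end{equation}
Each step lowers a dimension, so the iteration stops after $\bar\nu\le nN$ steps. By induction, each family $(\W_i^\nu)$ is $A$-invariant and contains every solution of (\ref{hidden}) that lies in $(\U_i)$. Therefore $\W_i=\W_i^{\bar\nu}$.

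\section{Main Results}
We first prove the lemmas that lead to the lower bound, and then a lemma needed for the design. An edge set $S\subseteq\mathcal E$ \emph{meets all gates} if, for each $i$ and each gate $J$ of $i$, it contains an edge from $J$ to $i$. Two edges are \emph{separate} if their heads differ and neither head is a tail of either edge.

\begin{lemma}\label{gates}
If $(\N,S)$ is strongly connected, then $S$ meets all gates. If $S$ meets all gates but $(\N,S)$ is not strongly connected, then $\mathcal E\setminus S$ contains two separate edges.
\end{lemma}
\begin{proof}
In the first case, some edge of $S$ leaves the component $K$ that defines a given gate. In the second case, choose a nonempty proper subset $X\subset\N$ that no edge of $S$ leaves. Some edge of $\G$ leaves $X$. Suppose all such edges had the same head $i$. After deleting $i$, no edge would leave $X$, so $X$ would contain a component $K$ defining a gate of $i$. Then $S$ would contain an edge from $K$ to $i\notin X$, a contradiction. Thus two edges with different heads leave $X$. They are separate and do not belong to $S$.
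\end{proof}

Fix a linear distributed observer and a time $t_0$. For a network $\sigma$, let $Z^\sigma(t)=\mathrm{col}(Z_1^\sigma(t),\dots,Z_N^\sigma(t))$ be the matrix that maps $v$ to $z(t)$ when $x(t_0)=v$ and $z(t_0)=0$. A \emph{slot} is an interval $[t_1,t_2)$ on which the edges of some set $S$ have weight one and all others have weight zero. Across a slot, $Z^\sigma$ is transformed by an affine map
\[
\Psi_S(Z)=\Phi_SZ+\Gamma_S .
\]
This map depends on $t_0,t_1,t_2$, but not on the network outside the slot. Note that
\begin{equation}\label{affine}
\Psi_S\Big(\sum_\sigma Z^\sigma C_\sigma\Big)=\sum_\sigma\Psi_S(Z^\sigma)C_\sigma\quad\text{whenever}\quad\sum_\sigma C_\sigma=I_n.
\end{equation}

\begin{lemma}\label{para}
If $f$ and $g$ are separate edges, then $\Psi_\emptyset=\Psi_{\{f\}}+\Psi_{\{g\}}-\Psi_{\{f,g\}}$.
\end{lemma}
\begin{proof}
Start the four slots from the same state. A node that is not one of the two heads receives nothing, so it has the same trajectory in all four. This includes both tails. Consequently the head of $f$ has the same trajectory under $\{f\}$ as under $\{f,g\}$, and the same under $\{g\}$ as under $\emptyset$. The head of $g$ is treated symmetrically. The identity therefore holds in every block row.
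\end{proof}

A \emph{round} of length $\Theta$ consists of $2m+1$ equal slots, the first of which is empty. It is \emph{connected} if the union of its edge sets is strongly connected on $\N$. The next lemma combines sequences of connected rounds so that node $i$ learns nothing about $\W_i$.

\begin{lemma}\label{blind}
There is $\kappa>1$, depending only on the plant and $\G$, with the following property. For every $k\ge1$ there are matrices $C_\sigma$, indexed by the sequences $\sigma$ of $k$ connected rounds starting at $t_0$, such that
\begin{equation}\label{comb}
\sum_\sigma C_\sigma=I_n,\qquad\sum_\sigma\|C_\sigma\|\le\kappa^k,\qquad
\W_i\subseteq\ker\sum_\sigma Z_i^\sigma(t_0+k\Theta)C_\sigma\quad(i\in\N).
\end{equation}
\end{lemma}
\begin{proof}
Let $J$ be a gate of $i$. By (\ref{hidden}), $\W_i$ has a basis each of whose vectors lies in some $\W_i\cap\W_j$, $j\in J$. Assign each vector to such a $j$. Extend the basis to $\R^n$ and assign the new vectors to arbitrary members of $J$. The corresponding coordinate projections $C_{ij}$ satisfy
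\[
\sum_{j\in J}C_{ij}=I_n,\qquad C_{ij}\W_i\subseteq\W_i\cap\W_j .
\]
Put $\kappa_0=\prod_{(i,J)}\sum_{j\in J}\|C_{ij}\|$.

We first obtain (\ref{comb}) with rounds that need not be connected. Give each pair $(i,J)$ its own slot among slots $2,\dots,m+1$. In that slot, switch on exactly one edge $(j,i)$ with $j\in J$. Leave all other slots empty. For each sequence $\sigma$ of such choices, let $C_\sigma$ be the product of the chosen $C_{ij}$, in chronological order from left to right. Then $\sum C_\sigma=I_n$ and $\sum\|C_\sigma\|\le\kappa_0^k$.

Let $Z=\sum Z^\sigma C_\sigma$ be formed from the choices made so far. We show, slot by slot, that $Z_r\W_r=0$ for all $r$. Initially $Z=0$. By (\ref{affine}), an empty slot replaces $Z$ by $\Psi_\emptyset(Z)$. For $v\in\W_r$, the vector $\Psi_\emptyset(Z)_rv$ is the final state of a node that starts from $Z_rv=0$, receives nothing and measures $H_re^{A(t-t_0)}v=0$. It is therefore zero.

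The slot of $(i,J)$ replaces $Z$ by
\[
Z'=\sum_{j\in J}\Psi_{\{(j,i)\}}(Z)\,C_{ij}.
\]
For $r\ne i$ we have $Z'_r=\Psi_\emptyset(Z)_r$, which vanishes on $\W_r$. For $v\in\W_i$, the vector $w=C_{ij}v$ lies in $\W_i\cap\W_j$. Thus $Z_iw=0$ and $Z_jw=0$, and $y_i$ and $y_j$ vanish along the plant trajectory from $w$. Nodes $j$ and $i$ then stay at zero during the slot. Hence $Z_i'v=0$, which completes the induction.

It remains to make the rounds connected. The edges of each round meet all gates. If a round of $\sigma$ is not connected, Lemma~\ref{gates} gives separate edges $f,g$ that it does not use. Take a slot among its last $m$ that is still empty, and fill it with $\{f\}$, $\{g\}$ or $\{f,g\}$. This gives three sequences $\sigma_1,\sigma_2,\sigma_3$. By Lemma~\ref{para} and (\ref{affine}),
\[
Z^\sigma=Z^{\sigma_1}+Z^{\sigma_2}-Z^{\sigma_3}\quad\text{at time }t_0+k\Theta.
\]
Replace $(\sigma,C_\sigma)$ by $(\sigma_1,C_\sigma)$, $(\sigma_2,C_\sigma)$ and $(\sigma_3,-C_\sigma)$. This changes neither $\sum C_\sigma$ nor $\sum Z^\sigma C_\sigma$. Each new round uses strictly more edges and still meets all gates, so every round becomes connected after at most $m$ replacements. Collecting equal sequences gives (\ref{comb}) with $\kappa=3^m\kappa_0$.
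\end{proof}

\begin{lemma}\label{lower}
Let $\delta\le1/(4m+2)$ and $\beta<\rho-(2\ln\kappa)/T$. For every linear distributed observer there are a network in $\Sc(T,\delta)$, made of connected rounds of length $T/2$, and an initial condition such that $\limsup_{t\to\infty}e^{-\beta t}\|e(t)\|=\infty$.
\end{lemma}
\begin{proof}
Put $\Theta=T/2$. Each window of length $T$ contains a whole round, and each slot has length at least $\delta T$. Hence every infinite sequence of connected rounds lies in $\Sc(T,\delta)$.

Choose $r$ such that $A|\W_r$ has an eigenvalue with real part $\rho$. Let $E^\sigma$ map $v$ to $e_r(t_0+k\Theta)$ when $x(t_0)=v$ and $z(t_0)=0$. An empty slot begins at $t_0+k\Theta$. At that time $\hat x_r$ is therefore a linear function of $z_r$ and $y_r$, the same for all $\sigma$. By (\ref{comb}),
\[
\sum_\sigma E^\sigma C_\sigma v=-e^{Ak\Theta}v\qquad(v\in\W_r).
\]
The norm of $e^{Ak\Theta}|\W_r$ is at least its spectral radius $e^{\rho k\Theta}$. It follows that
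\begin{equation}\label{growth}
\max_\sigma\|E^\sigma\|\ge\kappa^{-k}e^{\rho k\Theta}.
\end{equation}

We now build one network in stages $q=1,2,\dots$. Suppose it is defined up to the end $t_0$ of a round. Let $\Phi$ be the transition matrix of $(x,z)$ from $0$ to $t_0$, which is invertible. Append $k$ rounds that attain the maximum in (\ref{growth}). The map from $(x(0),z(0))$ to $e_r(t_0+k\Theta)$ then has norm at least $\kappa^{-k}e^{\rho k\Theta}/\|\Phi^{-1}\|$. Since $\beta<\rho-(\ln\kappa)/\Theta$, we can choose $k$ so that this exceeds $qe^{\beta(t_0+k\Theta)}$. On the resulting network, the error map multiplied by $e^{-\beta t}$ is unbounded along a sequence of times tending to infinity. So is one of its finitely many columns.
\end{proof}

For the design we need coupling matrices under which the plant dynamics and the network dynamics separate, although these matrices need not commute with $A$. The chain below is a refinement, in spirit, of the multi-sensor decomposition of \cite{MS}.

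\begin{lemma}\label{flag}
Let $\Y_i\subseteq\U_i$ be $A$-invariant. There are $A$-invariant subspaces $\sum_i\Y_i=\V_0\supset\dots\supset\V_l=0$, nonempty sets $R_1,\dots,R_l\subseteq\N$, and projections $M_i$ of $\R^n$ onto $\Y_i$, with the following property. For any bounded measurable weights $b_{ij}(t)$, the system
\begin{equation}\label{proj}
\dot e_i=Ae_i+M_i\sum_jb_{ij}(t)(e_j-e_i)
\end{equation}
leaves each $\mathbf V_k=\prod_i(\Y_i\cap\V_k)$ invariant. On $\mathbf V_{k-1}/\mathbf V_k$ its transition matrix is $\phi^k(t,s)\otimes e^{A_k(t-s)}$. Here $A_k$ is induced by $A$ on $\V_{k-1}/\V_k$, and $\phi^k$ is the transition matrix of
\begin{equation}\label{ground}
\dot\xi_i=\sum_jb_{ij}(t)(\xi_j-\xi_i)\quad(i\notin R_k),\qquad \xi_j=0\quad(j\in R_k).
\end{equation}
\end{lemma}
\begin{proof}
The chain $\V_0\supseteq\Y_1\supseteq\Y_1\cap\Y_2\supseteq\dots\supseteq\bigcap_i\Y_i$ ends at $0$ by joint observability. Refine it to a maximal chain $(\V_k)$ of $A$-invariant subspaces. By maximality, $(\Y_i\cap\V_{k-1})+\V_k$ equals $\V_k$ or $\V_{k-1}$. Let $R_k$ be the set of $i$ for which it equals $\V_k$.

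To see that $R_k\ne\emptyset$, take the least $i$ with $\V_{k-1}\not\subseteq\Y_1\cap\dots\cap\Y_i$. This intersection belongs to the chain, so it lies in $\V_k$. By minimality of $i$, it contains $\Y_i\cap\V_{k-1}$. Thus $i\in R_k$.

Fix $i$. For $k=l,\dots,1$, extend a basis of $\V_k$ to one of $\V_{k-1}$. When $i\notin R_k$, take the new vectors in $\Y_i$ and mark them. Finally, extend the basis to $\R^n$. The number of vectors marked at stage $k$ is $\dim(\Y_i\cap\V_{k-1})-\dim(\Y_i\cap\V_k)$, so the marked vectors span $\Y_i$. Let $M_i$ fix these vectors and annihilate the others. Then $M_i\V_k\subseteq\Y_i\cap\V_k$, which proves invariance.

For $e\in\mathbf V_{k-1}$, let $\eta_i$ be the class of $e_i$ in $\V_{k-1}/\V_k$. It is zero for $i\in R_k$, and the other $\eta_i$ are coordinates on $\mathbf V_{k-1}/\mathbf V_k$. For $i\notin R_k$, the map $M_i$ induces the identity on $\V_{k-1}/\V_k$. Hence $\dot\eta_i=A_k\eta_i+\sum_jb_{ij}(\eta_j-\eta_i)$, and the formula follows.
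\end{proof}

These lemmas combine to give the characterization.

\begin{theorem}\label{main}
The following statements are equivalent:
\begin{itemize}
\item[(i)] for every $T$ and $\delta$, some linear distributed observer achieves omniscience on all networks in $\Sc(T,\delta)$;
\item[(ii)] no switching fixed mode has positive real part.
\end{itemize}
More precisely, if $\rho=-\infty$, then $\beta^*(T,\delta)=-\infty$. Otherwise, for each $\delta\le1/(4m+2)$ there are $c_1,c_2>0$ such that
\begin{equation}\label{rate}
\rho-\frac{c_1}{T}\le\beta^*(T,\delta)\le\rho-\frac{c_2}{T}\qquad\text{for all }T>0.
\end{equation}
The upper bound holds for all $\delta\le1$, and $c_2$ depends only on $N$ and $\delta$.

Let $\beta=\rho-c_2/T$, or let $\beta$ be any real number if $\rho=-\infty$. The following steps give an observer (\ref{luen}) with constant gains such that $\|e(t)\|\le ce^{\beta(t-s)}\|e(s)\|$ for all $t\ge s\ge0$, uniformly on $\Sc(T,\delta)$.
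\begin{itemize}
\item[1] Compute the subspaces $\U_i$ and the gates, and run the iteration (\ref{iter}).
\item[2] Choose $L_i$ so that the map induced by $A-L_iH_i$ on $\R^n/\U_i$ has all its eigenvalues in $\mathrm{Re}\,\lambda<\beta$.
\item[3] For each step $\nu$, let $\Pi_\nu$ be the orthogonal projection onto $\W_{i_\nu}^{\nu-1}\cap(\W_{i_\nu}^{\nu})^\perp$. For $j\in J_\nu$, choose $K_{\nu j}$ with
\[
\mathrm{im}\,K_{\nu j}\subseteq\mathrm{im}\,\Pi_\nu,\qquad K_{\nu j}=\Pi_\nu\text{ on }\W_{i_\nu}^{\nu-1},\qquad K_{\nu j}=0\text{ on }\W_j^{\nu-1}.
\]
\item[4] Obtain $M_i$ from Lemma~\ref{flag} with $\Y_i=\W_i$.
\item[5] Take $\gamma>0$ with $\gamma\delta>\|A\|-\beta$, and put
\[
M_{ij}=\frac1TM_i+\gamma\sum_{\nu:\ i_\nu=i,\ j\in J_\nu}K_{\nu j}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Lemma~\ref{lower} gives the lower bound with $c_1=2\ln\kappa$. If $\rho>0$, the same lemma with $T>c_1/\rho$ and $\beta=0$ shows that (i) fails. All remaining claims follow once the design is verified.

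Step 2 is possible because the pair induced by $(H_i,A)$ on $\R^n/\U_i$ is observable. In step 3, the two prescriptions agree on $\W_{i_\nu}^{\nu-1}\cap\W_j^{\nu-1}$, since this space lies in $\W_{i_\nu}^\nu\subseteq\ker\Pi_\nu$. They define $K_{\nu j}$ on the sum of the two spaces, and we set it to zero on a complement.

Put $\mathbf W^\nu=\prod_i\W_i^\nu$. We apply Lemma~\ref{cascade} to (\ref{err}) and the chain
\[
\R^{nN}\supseteq\mathbf W^0\supset\dots\supset\mathbf W^{\bar\nu}=\mathbf V_0\supset\dots\supset\mathbf V_l=0.
\]
Let $e\in\mathbf W^\nu$. Then $(A-L_iH_i)e_i=Ae_i\in\W_i^\nu$, and $\mathrm{im}\,M_i\subseteq\W_i^\nu$. Consider a step $u$ with $i_u=i$ and a node $j\in J_u$. If $u\le\nu$, then $K_{uj}e_j=0$ because $e_j\in\W_j^{u-1}$, and $K_{uj}e_i=0$ because $e_i\in\W_i^u$. If $u>\nu$, then $\mathrm{im}\,K_{uj}\subseteq\W_i^{u-1}\subseteq\W_i^\nu$. Thus $\mathbf W^\nu$ is invariant. There are three kinds of quotients.

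On $\R^{nN}/\mathbf W^0$ the coupling vanishes, because $\mathrm{im}\,M_{ij}\subseteq\U_i$. Step 2 gives an exponent smaller than $\beta$.

Next consider $\mathbf W^{\nu-1}/\mathbf W^\nu$, and let $i=i_\nu$. A coordinate on this quotient is $\eta=\Pi_\nu e_i$. By the preceding computation, the terms with $u<\nu$ vanish on $\mathbf W^{\nu-1}$. The terms with $u>\nu$, and those with $M_i$, take values in $\W_i^\nu\subseteq\ker\Pi_\nu$. Finally, $K_{\nu j}(e_j-e_i)=-\eta$. Therefore
\[
\dot\eta=\Pi_\nu A\eta-\gamma d(t)\eta,\qquad d(t)=\sum_{j\in J_\nu}a_{ij}(t).
\]
By Lemma~\ref{gates}, the active edges of each window meet all gates. Hence $\int_s^td\ge\delta(t-s)-\delta T$, and the exponent is at most $\|A\|-\gamma\delta<\beta$.

On $\mathbf V_0$ all terms with $K_{uj}$ vanish, so (\ref{err}) becomes (\ref{proj}) with $b_{ij}=a_{ij}/T$. Apply Lemma~\ref{spread} with gain $1/T$ and with the edges into $R_k$ deleted. Since $\phi^k$ is the block of $\phi$ indexed by $\N\setminus R_k$,
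\[
\|\phi^k(t,s)\|_\infty\le(1-\epsilon)^{\lfloor(t-s)/((N-1)T)\rfloor}\le ce^{-2c_2(t-s)/T},\qquad c_2=\frac{\epsilon}{2(N-1)}.
\]
Here $\epsilon$ depends only on $N$ and $\delta$. The eigenvalues of $A_k$ are eigenvalues of $A$ on $\sum_i\W_i$, and so they are switching fixed modes. The exponent on $\mathbf V_{k-1}/\mathbf V_k$ is thus again smaller than $\beta$.

All these bounds are uniform on $\Sc(T,\delta)$, and the strict inequalities absorb the polynomial factor in Lemma~\ref{cascade}.
\end{proof}

\begin{remark}\label{pairs}
Suppose $\G$ is symmetric and has no cut node. Then each node has one gate, the set of all its neighbors. The family $\sum_{j:(j,i)\in\mathcal E}(\U_i\cap\U_j)$ solves (\ref{hidden}) and contains every other solution, so it equals $(\W_i)$. Condition (ii) becomes
\[
\mathrm{rank}\ \mathrm{col}(\lambda I-A,\,H_i,\,H_j)=n\quad\text{for all }(j,i)\in\mathcal E\text{ and }\mathrm{Re}\,\lambda>0.
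\]
In particular, if any link may occur, every pair of nodes must observe all exponentially unstable modes. On a directed cycle or a symmetric tree, each in-neighbor is a gate by itself. Then $\W_i\subseteq\W_j$ for every edge $(j,i)$, so all $\W_i$ vanish and any rate is attainable. For every $\G$, condition (ii) holds for all plants of at most polynomial growth, without the commutation assumption of \cite{Koo}.
\end{remark}

\begin{remark}
If the $F_{ij}$ do not depend explicitly on $t$, then $E^\sigma$ does not depend on $t_0$. Take a network in which every finite sequence of connected rounds occurs. For $\beta<\rho-c_1/T$, inequality (\ref{growth}) excludes a bound $\|e(t)\|\le ce^{\beta(t-s)}\|(x(s),z(s))\|$ on this one network, for all such observers at once. Knowing the network in advance is then of no help.
\end{remark}

The networks in Lemma~\ref{lower} are directed. The obstruction is also present, with an explicit constant, in the undirected setting of \cite{Zhang,LH}.

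\begin{theorem}\label{undirected}
Let $\G$ be symmetric. Suppose that $B\subset\N$ and its complement both induce connected subgraphs, and that they are joined by $h\ge2$ undirected links with pairwise distinct endpoints. Let $\lambda$ be an eigenvalue of $A$ on $\U_B=\bigcap_{i\in B}\U_i$, and let
\[
\beta<\mathrm{Re}\,\lambda-\frac{3}{2T}\ln\frac{h+1}{h-1}.
\]
Then no linear distributed observer has exponent $\beta$ on all symmetric networks in $\Sc(T,1/3)$.
\end{theorem}
\begin{proof}
Use rounds of two slots, each of length $T/3$. The first slot carries all links inside $B$ and all links inside its complement. The second carries either one of the links $f_1,\dots,f_h$ or all of them. Every window of length $T$ contains two consecutive slots, so these networks lie in $\Sc(T,1/3)$.

The links are disjoint, so the comparison of block rows in Lemma~\ref{para} gives
\[
(h-1)\Psi_\emptyset=\Psi_{\{f_1\}}+\dots+\Psi_{\{f_h\}}-\Psi_{\{f_1,\dots,f_h\}}.
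\]
Let $Z$ be the response to $k$ rounds whose second slots are empty. By this identity and (\ref{affine}), $Z=\sum_\sigma c_\sigma Z^\sigma$ over the networks above, with $\sum c_\sigma=1$ and $\sum|c_\sigma|=\kappa^k$, where now $\kappa=(h+1)/(h-1)$. When the second slots are empty, $B$ receives nothing from outside, so $Z_i\U_B=0$ for $i\in B$. At the start of a round, the estimate of a node $r\in B$ is a linear function of $(z_j,y_j)_{j\in B}$ that does not depend on $\sigma$. Hence (\ref{growth}) holds with $\Theta=2T/3$ and with $\mathrm{Re}\,\lambda$ in place of $\rho$. The last paragraph of the proof of Lemma~\ref{lower} applies unchanged.
\end{proof}

On a ring or a complete graph with $N\ge4$, we may take $B$ to be any adjacent pair and $h=2$. By Remark~\ref{pairs}, omniscience on all symmetric networks in $\Sc(T,1/3)$ is then impossible once $\rho T>\frac32\ln3$. An example is $\dot x=x$ on a ring of four nodes with a single sensor and $T=2$.

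We finally show how to overcome the switching fixed modes. The network in Lemma~\ref{lower} is chosen after the gains. If the gains are drawn at random, independently of the network, the form (\ref{luen}) becomes sufficient. Random link selection is familiar from gossip algorithms \cite{Boyd}.

\begin{theorem}\label{random}
Let $\alpha>0$. Take $L_i$ from step 2 with $\beta=-\alpha-1$, and $M_i$ from Lemma~\ref{flag} with $\Y_i=\U_i$. In (\ref{luen}), use $M_{ij}(t)=\gamma\theta_{ij}(t)M_i$. Here $\theta_{ij}$ is constant on each interval $[qT,(q+1)T)$, and its values are fair bits, independent over edges and intervals. Put $p=2^{-m(N-1)}$ and choose $\gamma$ so that
\[
b:=\gamma\delta T-\ln N\ge(\|A\|+\alpha+1)(N-1)T/p .
\]
Then, for every network in $\Sc(T,\delta)$, the observer has exponent $-\alpha$ with probability one.
\end{theorem}
\begin{proof}
The quotient by $\mathbf V_0=\prod_i\U_i$ is handled by step 2. On $\mathbf V_0$, the error system is (\ref{proj}) with $b_{ij}=\gamma\theta_{ij}a_{ij}$. Fix $k$, and group the intervals into epochs of $N-1$ intervals.

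In each epoch, define a pattern of bits from the network alone. Start with $X=R_k$. In each interval, if $X\ne\N$, choose an active edge $(j,i)$ leaving $X$, set its bit to one and all other bits to zero, and add $i$ to $X$. If $X=\N$, set all bits to zero. Call the epoch \emph{good} if the random bits equal this pattern. Epochs are good independently, each with probability $p$.

Let $\|\xi\|_\infty\le1$ in (\ref{ground}) at the start of a good epoch. While the edge $(j,i)$ is used, only $\xi_i$ moves. It becomes $(1-w)\xi_j+w\xi_i$ with $0<w\le e^{-\gamma\delta T}$, and it does not move again in this epoch. By induction, $\|\xi\|_\infty\le Ne^{-\gamma\delta T}=e^{-b}$ at the end of the epoch. At all other times, $\|\xi\|_\infty$ does not increase. If $\chi(t)$ counts the good epochs contained in $[0,t]$, then
\[
\|\phi^k(t,s)\|_\infty\le e^{-b(\chi(t)-\chi(s)-1)}.
\]
By the strong law of large numbers, $\chi(t)=pt/((N-1)T)+o(t)$ almost surely. On this event, for every $\epsilon>0$ there is a finite $c$ with
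\[
\|\phi^k(t,s)\otimes e^{A_k(t-s)}\|\le ce^{-(\alpha+1)(t-s)+\epsilon t}\qquad(t\ge s\ge0).
\]
There are finitely many $k$. Lemma~\ref{cascade}, with $\epsilon$ small, completes the proof.
\end{proof}

A deterministic guarantee is possible if the gains respond to the past of the network. In \cite{Han}, the coupling gain is the inverse of a constant Lyapunov matrix $P_i$. We let $P_i$ evolve and be sent to the neighbors together with $\hat x_i$:
\begin{align}
\dot P_i&=-A_\mu^TP_i-P_iA_\mu+H_i^TH_i+\gamma\sum_ja_{ij}(t)(P_j-P_i),\label{gain}\\
\dot{\hat x}_i&=A\hat x_i+P_i^{-1}\Big(H_i^T(y_i-H_i\hat x_i)+\gamma\sum_ja_{ij}(t)P_j(\hat x_j-\hat x_i)\Big),\label{dyn}
\end{align}
where $A_\mu=A+\mu I$. This fusion rule is a continuous-time, fading-memory form of the consensus on information of \cite{BC}, which is studied for discrete-time switching networks in \cite{He}.

\begin{theorem}\label{dynamic}
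Let $\mu>\|A\|$, $\gamma>0$ and $P_i(0)>0$. On every network that belongs to some $\Sc(T,\delta)$, the matrices $P_i$ and $P_i^{-1}$ are bounded, and $\|e(t)\|\le ce^{-\mu(t-s)}\|e(s)\|$ for all $t\ge s\ge0$.
\end{theorem}
\begin{proof}
Let $\phi$ be the transition matrix of $-\gamma\mathcal L(t)$ and put $D(t)=e^{-A_\mu t}$. The solution of (\ref{gain}) is
\[
P_i(t)=\sum_j\phi_{ij}(t,0)D(t)^TP_j(0)D(t)+\int_0^t\sum_j\phi_{ij}(t,t-u)D(u)^TH_j^TH_jD(u)\,du .
\]
It is bounded because $\phi$ is stochastic and $\|D(t)\|\le e^{(\|A\|-\mu)t}$. The first term is uniformly positive definite on $[0,NT]$. For $t\ge NT$, Lemma~\ref{spread} with $R=\{j\}$ for each $j$ gives
\[
P_i(t)\ge\epsilon\int_{(N-1)T}^{NT}D(u)^TH^THD(u)\,du>0,
\]
where the last inequality is joint observability. Hence $P_i^{-1}$ is bounded.

Put $q_i=P_ie_i$. When (\ref{gain}) and (\ref{dyn}) are combined, the terms $H_i^TH_ie_i$, $P_iAe_i$ and $a_{ij}P_je_i$ cancel, leaving
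\[
\dot q_i=-(A^T+2\mu I)q_i+\gamma\sum_ja_{ij}(t)(q_j-q_i).
\]
The transition matrix of this system is $\phi(t,s)\otimes e^{-(A^T+2\mu I)(t-s)}$, whose norm is at most $ce^{-\mu(t-s)}$. The bounds on $P_i$ and $P_i^{-1}$ transfer this estimate to $e$.
\end{proof}

\begin{remark}
In Theorem~\ref{dynamic}, node $i$ needs only $A$, $H_i$ and the common numbers $\mu$ and $\gamma$. It does not need $N$, $\G$, $T$ or $\delta$, and $\gamma$ need not be large. There is no conflict with Theorem~\ref{main}, because $P_i(t)$ depends on past links elsewhere in the network, which Definition~\ref{lin} excludes. Theorem~\ref{random} needs no additional messages, but it is mainly an existence result: its gain is very large, and its transient constant is random.
\end{remark}

\section{Conclusions}
We have characterized the plants that admit linear distributed observers, with gains set by time and the current incoming links, on jointly strongly connected networks of every window length. Iterating the local observability decomposition along the graph yields the switching fixed modes. The best worst-case exponent is smaller than their largest real part by an amount of exact order $1/T$, and Luenberger observers with constant gains attain this order. Random gains remove the obstruction almost surely, and dynamic gains remove it deterministically. We have not determined the optimal constants in (\ref{rate}), or how they depend on the size of the network.

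\end{document}
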